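# Linear-time approximation of Fréchet centers, near-linear-time medians, and simplification with the optimal number of vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

Cheng and Huang gave approximation schemes for three problems on polygonal curves in $\mathbb R^d$ under the continuous Fréchet distance. We improve all three. For generalized simplification of $n$ curves with $m$ vertices by one curve with $\ell$ vertices, we reduce the dependence on the input size from $n^{O(\ell)}m^{O(\ell^2)}$ to $nm$ and strengthen the error bound. For simplification of one curve, we remove the loss in the number of vertices, in near-quadratic time. For $(k,\ell)$-median clustering, we reduce the dependence from $n\,m^{O(k\ell^2)}$ to $nm\log m$, and the dependence on $1/\varepsilon$ from exponential to polynomial.

## 1. Previous and new results

Curves are polygonal curves in $\mathbb R^d$, and $d_F$ is the continuous Fréchet distance. A curve $\sigma$ has $|\sigma|\ge2$ vertices, which may repeat. Input curves have at most $m$ vertices. Throughout, $\ell\ge2$ and $0<\varepsilon\le1/2$. We use the real RAM with square roots.

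### Generalized simplification

Given curves $\tau_1,\dots,\tau_n$ and bounds $\delta_i>0$, a *solution* is a curve $\sigma$ with $|\sigma|\le\ell$ and $d_F(\sigma,\tau_i)\le\delta_i$ for all $i$.

The main theorem of Cheng and Huang [CH23] achieves errors $\delta_i+\varepsilon\max_j\delta_j$ in time $\tilde O(n^{O(\ell)}m^{O(\ell^2)}(d\ell/\varepsilon)^{O(d\ell)})$. For $n=1$, they later gave an exact algorithm with running time $(\ell m)^{O(d\ell)}$ [CH24]. For equal bounds and $\ell=d=2$, a recent $(1+\varepsilon)$-approximation takes time $O(nm^2+n^2m+\varepsilon^{-O(1)})$ [BRR26].

**Theorem 1.** In deterministic time $(\ell/\varepsilon)^{O(d\ell)}\,nm$, one can either report correctly that there is no solution, or find $\sigma$ with $|\sigma|\le\ell$ and $d_F(\sigma,\tau_i)\le(1+\varepsilon)\delta_i$ for all $i$.

Polynomial dependence on $\ell$ should not be expected, since the problem is NP-hard to approximate when $\ell$ is part of the input [B+19].

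### Simplification of one curve

Let $\kappa=\min\{|\sigma|:d_F(\sigma,\tau)\le\delta\}$. In the plane, an optimal curve can be found in $O(m^2\log^2m)$ time [GHMS93]. The table gives the bounds for fixed $d\ge3$, $\varepsilon$ and $\alpha$.

| Source | Vertices | Error | Time |
|---|---|---|---|
| [K+19] | $2\kappa-2$ | $(1+\varepsilon)\delta$ | $\tilde O(m^2)$ |
| [CHJ25] | $2\kappa-2$ | $(1+\varepsilon)\delta$ | $O(m)$ |
| [CH23] | $(1+\alpha)\kappa$ | $(1+\varepsilon)\delta$ | $m^{O(1/\alpha)}$ |
| [CH24] | $(1+\alpha)\kappa$ | $\delta$ | $m^{O(d/\alpha)}$ |
| [CH24] | $\kappa$ | $\delta$ | $(\kappa m)^{O(d\kappa)}$ |
| **Theorem 2** | $\kappa$ | $(1+\varepsilon)\delta$ | $\tilde O(m^2)$ |
| **Corollary 4(c)** | $(1+\alpha)\kappa$ | $(1+\varepsilon)\delta$ | $O(m\log m)$ |

**Theorem 2.** A curve $\sigma$ with $|\sigma|\le\kappa$ and $d_F(\sigma,\tau)\le(1+\varepsilon)\delta$ can be computed in time $\varepsilon^{-O(d)}m^3$. For fixed $d$, it can be computed in time $O(\varepsilon^{-O(d)}m^2\log m\log\log m)$.

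We do not settle whether $\kappa$ vertices and error exactly $\delta$ can be achieved together in polynomial time for $d\ge3$.

### Median clustering

For a set $T$ of $n$ curves, let $\operatorname{cost}(T,C)=\sum_{\tau\in T}\min_{\sigma\in C}d_F(\tau,\sigma)$. The $(k,\ell)$-median problem minimizes this over sets $C$ of $k$ curves with at most $\ell$ vertices each.

To my knowledge, the best $(1+\varepsilon)$-approximation for $d\ge2$ is that of [CH23]. With failure probability $\xi$, it takes time
$$\tilde O\big(n\,m^{O(k\ell^2)}\,\xi^{-O(k\ell)}(dk\ell/\varepsilon)^{O((dk\ell/\varepsilon)\log(1/\xi))}\big).$$
Allowing $2\ell-2$ vertices per center gives dependence $n\,m^{O(k\ell)}$ [BDR21]. Near-linear schemes were known for $d=1$ [DKS16] and for the discrete Fréchet distance [DHPS25, D+26].

**Theorem 3.** A $(1+\varepsilon)$-approximate $(k,\ell)$-median can be computed with probability at least $1-\xi$ in time
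$$k^{O(k\ell)}(\ell/\varepsilon)^{O(dk\ell)}\;nm\log m\,\log(2/\xi).$$

**Corollary 4.**

- **(a)** The $(1,\ell)$-center problem, $\min_{|\sigma|\le\ell}\max_i d_F(\sigma,\tau_i)$, has a $(1+\varepsilon)$-approximation in time $(\ell/\varepsilon)^{O(d\ell)}nm\log m$.
- **(b)** The problem $\min_{|\sigma|\le\ell}d_F(\sigma,\tau)$ has a $(1+\varepsilon)$-approximation in time $\varepsilon^{-O(d)}m^{O(1)}$, with $\ell\le m$ part of the input.
- **(c)** For $\alpha\in(0,1)$, a curve with at most $(1+\alpha)\kappa$ vertices and error at most $(1+\varepsilon)\delta$ can be found in time $(\alpha\varepsilon)^{-O(d/\alpha)}m\log m$.

### Method and credit

The common difficulty is that an optimal vertex may lie anywhere along a very long input edge, so no small grid contains it.

For Theorem 2, we show that a rough location of each vertex suffices for one of its two edges. Edges can therefore be computed independently and then glued. For Theorems 1 and 3, we show that an approximate solution can be reconstructed from $O(\ell)$ minima over the input curves and a bounded number of guesses.

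The shortcutting step and the regions $F(U,V)$ in Section 3 come from [CH23], and the use of a shortest path follows [K+19]. Discarding a small fraction of extreme curves by sampling follows [DKS16, BDR21, CH23]. Building centers by distance-proportional sampling follows [JKS14].

## 2. Preliminaries

We parametrize $\tau=(v_1,\dots,v_m)$ on $[1,m]$ with $\tau(i)=v_i$, and write $\tau[s,t]$ for subcurves. If $\sigma=(w_1,\dots,w_h)$ is within distance $\delta$ of $\tau$, its vertices have *parameters* $1=t_1\le\dots\le t_h=m$ such that $d_F(w_jw_{j+1},\tau[t_j,t_{j+1}])\le\delta$.

The Fréchet distance between two segments is the larger of the two distances between corresponding endpoints. For $r\le R$, a ball of radius $R$ meets $O(R/r)^d$ cubes of a grid whose cubes have diameter $r$. Their centers form an *$r$-net* of the ball.

We use three published results.

- **(F1)** [AG95] For curves with $m$ and $\ell$ vertices, one can decide $d_F\le\delta$ in $O(d\ell m)$ time. If the answer is yes, one also obtains a piecewise linear matching with $O(m+\ell)$ pieces. The distance can be computed in $O(d\ell m\log(\ell m))$ time.
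- **(F2)** [G91, AHMW05] In polynomial time, one can find a curve with at most $\ell$ vertices whose distance from $\tau$ is at most $4\min_{|\sigma|\le\ell}d_F(\sigma,\tau)$.
- **(F3)** [DH13] For fixed $d$, after $\varepsilon^{-O(d)}m\log^2m$ preprocessing time, the distance between any segment and any subcurve of $\tau$ can be $(1+\varepsilon)$-approximated in $O(\varepsilon^{-2}\log m\log\log m)$ time.

**Lemma 5 (reference curve).** In time $(d\ell)^{O(1)}m$, one can compute a curve $c$ with $|c|\le\ell$ such that $d_F(c,\sigma)\le25\,d_F(\tau,\sigma)$ for every $\sigma$ with $|\sigma|\le\ell$.

*Proof.* Let $r=\min_{|\sigma|\le\ell}d_F(\sigma,\tau)$. For an index range $[i,j]$, map $v_i,\dots,v_j$ to their nearest points on the segment $v_iv_j$, and take running maxima along the segment. Let $E(i,j)$ be the largest distance from a vertex to its resulting point. It is computable in $O(d(j-i))$ time.

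With $D=d_F(v_iv_j,\tau[i,j])$, we have $D\le E(i,j)\le2D$. The resulting points define a matching, which gives the first inequality. For the second, each nearest point is within $D$ of the vertex's partner in an optimal matching. The partners are monotone, so the running maxima are also within $D$ of them.

If $(i,j)$ contains no parameter of a fixed optimal curve, then $\tau[i,j]$ is within $r$ of a segment. Hence $D\le2r$ and $E(i,j)\le4r$.

Start with the active range $[1,m]$. At each level, freeze the single-edge ranges. Of the others, bisect the $\ell$ with largest $E$ (all of them if there are fewer), and freeze the rest. Fewer than $\ell$ active ranges have $E>4r$, so every frozen range has $E\le4r$. Range sizes halve at each level, so this takes $O(d\ell m)$ time.

The frozen ranges define a curve $\tau'$ with $O(\ell\log m)$ vertices and $d_F(\tau,\tau')\le4r$. Applying (F2) to $\tau'$ gives $c$ with $d_F(c,\tau')\le20r$. Thus $d_F(c,\tau)\le24r$, and the triangle inequality finishes the proof. ∎

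## 3. Proof of Theorem 2

Scale so that $\delta=1$, and assume that $1/\varepsilon$ is an even integer, at least $6$. We obtain error $1+12\varepsilon$; rescaling $\varepsilon$ then gives the theorem.

Let $\mathcal Q$ be the set of grid cubes of diameter $\varepsilon$ that meet the unit ball. A *site* of type $(i,i')$, where $i'\in\{i,i+1\}$, is a set $I+Q$ labelled with this type. Here $Q\in\mathcal Q$, and $I$ is one of the $1/\varepsilon$ equal parts of the possibly degenerate segment $v_iv_{i'}$. There are $\varepsilon^{-O(d)}m$ sites.

Let $X$ and $Y$ be sites of types $(i,a)$ and $(b,b')$, with $a\le b$. A *link* from $X$ to $Y$ is a segment $xy$, with $x\in X$ and $y\in Y$, that contains points $p,q$ in this order such that
$$d_F(pq,\tau[a,b])\le1+5\varepsilon.$$

**Lemma 6 (gluing).** Let $X_1,\dots,X_h$ be sites, the first of type $(1,1)$ and the last of type $(m,m)$. Given a link from each site to the next, one can construct a curve with $h$ vertices within distance $1+12\varepsilon$ of $\tau$.

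*Proof.* In $X_1$ and $X_h$, take the endpoint of the only incident link as the vertex.

Consider an inner site $I+Q$ of type $(i,i')$. It contains the end $y$ of the incoming link and the start $x$ of the outgoing link. Choose the vertex $w=y$ if $I$ lies in the first half of $v_iv_{i'}$, and $w=x$ otherwise.

Suppose $w=y$; the other case is symmetric. Put $u=v_{i'}-v_i$, and let $p$ be the first marked point of the outgoing link. Since $\|p-v_{i'}\|\le1+5\varepsilon$, we can write
$$p-x=\lambda u+o,\qquad w-x=\lambda'u+o',$$
where $\lambda\ge1/2$, $\|o\|\le3$, $|\lambda'|\le\varepsilon$ and $\|o'\|\le\varepsilon$.

Set $\tilde x=x+(\lambda'/\lambda)(p-x)$. Then $\|w-\tilde x\|\le\varepsilon+2\varepsilon\cdot3=7\varepsilon$. The point $\tilde x$ lies on the line of the outgoing link and does not come after $p$.

Thus each edge of the new curve is within $7\varepsilon$ of a segment that contains its link's points $p,q$ in order. It therefore contains points $p',q'$, in order, with $d_F(p'q',\tau[a,b])\le1+12\varepsilon$.

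At an inner site, match the remaining two segments through $w$ to $v_iv_{i'}$, sending $w$ to a point of $I$ within distance $1+\varepsilon$. Match the initial and final remainders to $v_1$ and $v_m$. ∎

**Computing links.** For convex sets $U,V$, let
$$F(U,V)=\{x:\ xv\cap U\ne\emptyset\text{ for some }v\in V\}.$$
For every pair $X,Y$ as above, try all cubes $U=v_a+Q$ and $V=v_b+Q'$ with $Q,Q'\in\mathcal Q$. Add the arc $X\to Y$ if some choice passes both of the following tests.

1. Compare $\tau[a,b]$ with the segment joining the centers of $U$ and $V$. The test must accept if their distance is at most $1+\varepsilon$, and reject if it exceeds $1+3\varepsilon$. Use (F1) or (F3).
2. Find a point $x\in X\cap F(U,V)\cap F(V,Y)$.

Test 2 is a linear program. If $U\cap V\neq\emptyset$, then $F(U,V)=\mathbb R^d$. Otherwise, $x\in F(U,V)$ means $x=(1+s)u-sv$ for some $s\ge0$, $u\in U$ and $v\in V$. This condition is linear in the variables $s$, $(1+s)u$ and $sv$. The same holds for $F(V,Y)$. Each of $X,Y,U,V$ is an affine image of a cube of dimension at most $d+1$. So there are $O(d)$ variables and constraints, and $2^{O(d)}$ time suffices.

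*Every arc yields a link.* Test 2 provides $y\in Y$ and $q\in xy\cap V$. It also provides $q^\circ\in V$ and $p^\circ=(1-\lambda)x+\lambda q^\circ\in U$ with $\lambda\in[0,1]$. The point $p=(1-\lambda)x+\lambda q$ is within $\varepsilon$ of $p^\circ$. Hence $p$ and $q$ are within $2\varepsilon$ of the two cube centers, and Test 1 gives $d_F(pq,\tau[a,b])\le1+5\varepsilon$.

*Some path from type $(1,1)$ to type $(m,m)$ has at most $\kappa$ nodes.* Take an optimal curve, with vertices $w_j$ and parameters $t_j$. If an open interval $(i,i+1)$ contains two or more parameters, replace those vertices by two points of the curve matched to $v_i$ and $v_{i+1}$. This keeps the error at most $1$ and does not increase the size.

Afterwards, $a=\lceil t_j\rceil\le b=\lfloor t_{j+1}\rfloor$ for every edge $w_jw_{j+1}$. Each $w_j$ lies in a site of type $(\lfloor t_j\rfloor,\lceil t_j\rceil)$. Choose $U$ and $V$ to contain the points of $w_jw_{j+1}$ matched to $v_a$ and $v_b$. Test 1 accepts, and $x=w_j$ is feasible in Test 2.

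Breadth-first search and Lemma 6 now give the required curve. There are $\varepsilon^{-O(d)}m^2$ tests, which gives both time bounds. ∎

## 4. Reconstructing a solution from a few minima

Fix a curve $c$ with $|c|\le\ell$ and an accuracy $\gamma\in(0,1]$. A *constraint* is a pair $(\tau,\delta)$ with $0\le\delta\le1$ and $d_F(\tau,c)\le1$.

We describe a procedure that makes *guesses* from finite lists and asks *queries*. A query is a real function $f$ on constraints, and its answer is a constraint.

Given a set $P$ of constraints, call all its members initially *alive*. When a query $f$ receives the answer $\pi$, every $\pi'\in P$ with $f(\pi')<f(\pi)$ *dies*.

**Proposition 7.** There are a number $\Gamma=(\ell/\gamma)^{O(d\ell)}$ and a procedure, given only $c,\ell,\gamma$, with the following properties.

1. Every run asks at most $4\ell$ queries, each of which can be evaluated on a constraint in $O(d\ell m)$ time. The product of the sizes of its guess lists is at most $\Gamma$. It takes at most $\Gamma m$ time, and it either aborts or outputs a curve with at most $\ell$ vertices.
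2. Suppose $P\ne\emptyset$, and some $\sigma^*$ with $|\sigma^*|\le\ell$ satisfies $d_F(\sigma^*,\tau)\le\delta$ for all $(\tau,\delta)\in P$. Then one can designate a *correct* option for each guess, depending only on $P$, $\sigma^*$ and the run so far, so that the following holds. If all guesses are correct and every answer is alive when given, the procedure outputs $\hat\sigma$ with $d_F(\hat\sigma,\tau)\le\delta+\gamma$ for every surviving $(\tau,\delta)$.

The rest of this section proves the proposition. Set
$$S=9\ell,\qquad \eta=\frac{\gamma}{70\ell},\qquad K=\frac{64S^2}{\eta}.$$

### 4.1 A common time axis

A *path* is a continuous map $\mathbb R\to\mathbb R^d$ with a finite nonempty set of marked *breakpoints*. These divide $\mathbb R$ into closed *pieces*. The map is affine on each piece and constant on the two unbounded pieces. Its values at the breakpoints are the vertices of a polygonal curve.

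Make $c$ a path by parametrizing it by arclength on $[0,\Lambda]$. It is then 1-Lipschitz.

For a constraint $(\tau,\delta)$, use (F1) to compute a matching between $\tau$ and $c$ of width at most $1$, parametrized by $u\in[0,1]$. If its position on $c$ is $h(u)\in[0,\Lambda]$, assign time $h(u)+u$ to its position on $\tau$. This makes $\tau$ a path with $O(m+\ell)$ pieces and
$$\|\tau(t)-c(t)\|\le2\quad\text{for all }t.\tag{1}$$
We use this parametrization throughout Section 4.

A map $g:\mathbb R\to\mathbb R^d$ **$r$-fits** $\tau$ on an interval $I$ if there is a continuous nondecreasing $\varphi:I\to\mathbb R$ with
$$|\varphi(t)-t|\le S\quad\text{and}\quad\|g(\varphi(t))-\tau(t)\|\le r\qquad(t\in I).$$
If $I$ is omitted, it is $\mathbb R$. A path that $r$-fits $\tau$ is within Fréchet distance $r$ of it. Changing $g$ by at most $e$ pointwise increases the error of the fit by at most $e$.

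Suppose that $r\le2$, that $\sigma$ $r$-fits $\tau$, and that $L$ $r$-fits $\tau$ on $[x,a]$. By (1) and the Lipschitz property of $c$,
$$\|\sigma-c\|\le2S\ \text{ on }\mathbb R,\qquad\|\sigma-L\|\le4S\ \text{ on }[x+S,a-S].\tag{2}$$

**Lemma 8.** Parametrized by arclength from time $0$, the curve $\sigma^*$ $(\delta+\eta)$-fits $\tau$ for every $(\tau,\delta)\in P$.

*Proof.* Two curves with at most $\ell$ vertices and Fréchet distance at most $r$ have lengths that differ by at most $2\ell r$. Indeed, each edge of either curve is at most $2r$ longer than the subcurve matched to it.

Let $\Lambda^*$ be the length of $\sigma^*$. By the definition of $d_F$, there is a continuous nondecreasing surjection $\varphi:[0,\Lambda+1]\to[0,\Lambda^*]$ with $\|\sigma^*(\varphi(t))-\tau(t)\|\le\delta+\eta$.

By (1), the prefixes $\sigma^*[0,\varphi(t)]$ and $c[0,t]$ are within distance $4$. Their lengths are $\varphi(t)$ and $\min(t,\Lambda)$. Hence $|\varphi(t)-t|\le8\ell+1\le S$. Extend $\varphi$ to $\mathbb R$ with slope $1$. ∎

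### 4.2 Local changes to a path

The next lemma combines two fits that use different matchings.

**Lemma 9 (mixing).** Suppose $\sigma$ $r$-fits $\tau$, and an affine map $L$ $r$-fits $\tau$ on $[x,a]$. Put $G=\sigma-L$. Let $\mu:\mathbb R\to[0,1]$ be $\frac1{4S}$-Lipschitz and equal to $1$ outside $[x+S,a-S]$. Assume that
$$\|G(s')-G(s)\|\le2\eta\quad\text{whenever }0<\mu(s)<1\text{ and }|s'-s|\le2S.$$
Then $L+\mu G$ $(r+2\eta)$-fits $\tau$.

*Proof.* Let $\varphi$ and $\psi$ witness the fits of $\sigma$ and $L$. Extend $\psi$ to $\mathbb R$ with slope $1$. Since $|\varphi-\psi|\le2S$, the map
$$\Phi_t(s)=\mu(s)\varphi(t)+(1-\mu(s))\psi(t)$$
is a $\frac12$-contraction in $s$. Its fixed point $\chi(t)$ is continuous in $t$ and satisfies $|\chi(t)-t|\le S$. The function $s-\Phi_t(s)$ is strictly increasing in $s$ and nonincreasing in $t$, so $\chi$ is nondecreasing.

Fix $t$ and put $\mu_0=\mu(\chi(t))$. If $\mu_0=1$, then $\chi(t)=\varphi(t)$ and the fit of $\sigma$ applies. Otherwise $t\in[x,a]$. By convexity, the point
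$$\mu_0\,\sigma(\varphi(t))+(1-\mu_0)L(\psi(t))=L(\chi(t))+\mu_0\,G(\varphi(t))$$
is within $r$ of $\tau(t)$. Its distance from $(L+\mu G)(\chi(t))$ is $\mu_0\|G(\varphi(t))-G(\chi(t))\|\le2\eta$. ∎

An *anchor* is a pair $(x,L)$ consisting of a time and an affine map. It is *valid* for a path $\sigma$ if $[x-8S,x+8S]$ lies in one piece of $\sigma$, and $\|\sigma-L\|\le\eta$ on that entire piece.

**Lemma 10 (extension).** Let $(x,L)$ be valid for $\sigma$, and let its piece end at $p$. Suppose $r\le2$, $\sigma$ $r$-fits $\tau$, and $L$ $r$-fits $\tau$ on $[x,a]$. Let $[u,v]\subseteq[p,a-S]$ have length at least $K$ and no breakpoint in its interior. Let $p'$ and $z$ satisfy
$$u+8S\le p',\qquad p'+8S\le z\le v-2S.$$
Assume that either **(i)** $z=p'+8S$, or **(ii)** $u=p$.

Form $\sigma'$ by deleting the breakpoints in $[p,u]$ and inserting breakpoints $p'$ and $z$ with values $L(p')$ and $\sigma(z)$. Then $\sigma'$ $(r+4\eta)$-fits $\tau$, and $(x,L)$ is valid for $\sigma'$.

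*Proof.* The piece of $x$ now ends at $p'$. At each of its finite endpoints, $\sigma'$ is within $\eta$ of $L$; if the piece is unbounded, both maps are constant on it. So the anchor stays valid.

On $[u,v]$, the map $G=\sigma-L$ is affine and has norm at most $4S$, by (2). Its slope there has norm at most $8S/K=\eta/(8S)$.

Let $\mu$ equal $1$ up to time $x+S$, decrease linearly to $0$ at $x+5S$, remain $0$ until $p'$, and equal $1$ from $z$ on. On $[p',z]$, put $\nu(s)=(s-p')/(z-p')$, so that $\sigma'-L=\nu\,G(z)$ there. We define $\mu$ on $[p',z]$ separately in the two cases.

In case (i), take $\mu=\nu$. The slope bound gives $\|\mu G-\nu G(z)\|\le\eta$ on $[p',z]$.

In case (ii), take $\mu(s)=\nu(s)\frac{z-p}{s-p}$. This increases from $0$ to $1$, with derivative
$$\frac{(z-p)(p'-p)}{(z-p')(s-p)^2}\le\frac1{z-p'}+\frac1{p'-p}\le\frac1{4S}.$$
Since $G$ is affine on $[p,z]$,
$$\mu(s)G(s)-\nu(s)G(z)=\mu(s)\,\frac{z-s}{z-p}\,G(p),$$
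which again has norm at most $\eta$.

The hypotheses of Lemma 9 hold. Near the descent of $\mu$ we have $\|G\|\le\eta$, and near its ascent we have the slope bound. Thus $L+\mu G$ $(r+2\eta)$-fits $\tau$.

On the new piece of $x$, both $L+\mu G$ and $\sigma'$ are within $\eta$ of $L$. On $[p',z]$ they differ by at most $\eta$, and elsewhere they agree. Hence they differ by at most $2\eta$ everywhere. ∎

The path $\sigma'$ does not depend on $\tau$, so one extension serves many constraints simultaneously. Reversing time gives a mirror image of the lemma.

### 4.3 Localizing a gap

Consider a path $\sigma$ with at most $\ell$ breakpoints and a collection of valid anchors in distinct pieces. Consecutive anchors $(x,L)$ and $(y,R)$ bound a *gap*. The breakpoints of the gap are those in $(x,y)$. We always write $p$ and $q$ for the current first and last of them.

The next lemma is the key step. It shows that two numbers determine the location of these breakpoints and leave only two choices for their scale.

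**Lemma 11 (localization).** Suppose the gap has at least two breakpoints. Let $a_0,b\in[x,y]$ satisfy $a_0\ge p-S$ and $b\le q+S$. Let $0\le e\le1-29\eta$. Suppose that, for every $(\tau,\delta)$ in a nonempty set of constraints, the maps $\sigma,L,R$ $(\delta+e)$-fit $\tau$ on $\mathbb R$, $[x,a_0]$ and $[b,y]$, respectively. Define
$$a=\min(a_0,b),\quad A=a-(\ell+3)K,\quad B=b+(\ell+3)K,\quad w=B-A,$$
and let $\theta=\|\dot L-\dot R\|$, where dots denote slopes.

Then the gap's breakpoints and their values can be replaced, without increasing their number, so that:

- all anchors remain valid;
- the new path $(\delta+e+29\eta)$-fits each of these constraints;
- for $\omega=w$, or for $\omega=\eta/\theta$ with $\theta>0$,
$$[p,q]\subseteq[A-2K^2\omega,\ A+2K^2\omega]\quad\text{and}\quad q-p\ge\omega-K^2.\tag{3}$$

*Proof.* We modify $\sigma$ in three steps. Each use of Lemma 10 inserts breakpoints only in $(p,a-K]$, and each mirrored use only in $[b+K,q)$. The piece of the opposite anchor can only shrink, and it keeps its margin of $8S$. So all anchors stay valid.

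An operation on the left will leave $p\le a$ and will not decrease $q$. The symmetric statement holds on the right. Thus $p\le a_0+S$ and $q\ge b-S$ remain true. Together with $q\ge p$, this gives
$$q-p\ge b-a-2S\ge w-K^2.$$
For $\omega=w$, it therefore suffices to prove the inclusion in (3).

Write $p^+$ and $q^-$ for the second and the second-to-last breakpoint of the gap.

**Step 1: remove distant pairs of breakpoints.** Suppose $p^+<A+K$. Divide $[A+K,a-K]$ into $\ell+1$ intervals of length $K$. One of them, $[u,v]$, has no breakpoint in its interior. Apply Lemma 10(i) with $p'=u+8S$. This deletes at least two breakpoints and inserts two.

Then do the mirrored operation if $q^->B-K$. At a total cost of at most $8\eta$, we have
$$p^+\ge A+K,\qquad q^-\le B-K.$$

**Step 2: move the outer breakpoints inward.** Suppose $p^+-p>2K(p^+-A)$. Apply Lemma 10(ii) with
$$[u,v]=[p,A+K],\qquad z=A,\qquad p'=p^+-K(p^+-A).$$
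Both $p'-p$ and $A-p'$ are at least $(K-1)K\ge8S$, as required. Now delete the inserted breakpoint $A$. By (2), this changes the path by at most
$$4S\,\frac{p^+-A}{p^+-p'}=\frac{4S}K\le\eta.$$
Then do the mirrored operation if $q-q^->2K(B-q^-)$. At a total cost of at most $10\eta$, we have
$$p^+-p\le2K(p^+-A),\qquad q-q^-\le2K(B-q^-).\tag{4}$$
The mirrored operation affects the first inequality only when $p^+=q$. In that case it leaves $q-B=(1-1/K)(q-p)$, so the first inequality still holds.

If the gap has at least three breakpoints, then $p^+,q^-\in[A,B]$, and (4) gives (3) with $\omega=w$.

**Step 3: exactly two breakpoints.** Put $D=q-p$. By (4), both $q-A$ and $B-p$ are at least $D/(2K)$. If $D\le K^2w$, then (3) holds with $\omega=w$.

Assume $D>K^2w$. Then
$$A-p\ge\frac D{4K},\qquad q-B\ge\frac D{4K}.$$
Apply (2) on $[p,A]$ and its mirror image on $[B,q]$. The slope of $\sigma$ on $[p,q]$ is then within $32SK/D$ of both $\dot L$ and $\dot R$. Hence $\theta D\le64SK$.

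If $\theta D\ge\eta$, put $\omega=\eta/\theta$. Then $\omega\le D\le K^2\omega$ and $A\in[p,q]$, so (3) holds.

If $\theta D<\eta$, we shrink the piece $[p,q]$ about $A$. Put
$$\rho=\frac{K^2w}{2D}<\frac12,\qquad p'=A-\rho(A-p),\qquad q'=A+\rho(q-A).$$
Each of $p'-p$, $A-p'$, $q'-B$ and $q-q'$ is at least $Kw/8-w\ge8S$. Apply Lemma 10(ii) on $[p,A+K]$ with $p'$ and $z=A$. Apply its mirror image on $[B-K,q]$ with $q'$ and $z=B$. This costs $8\eta$ and leaves the breakpoints $p',A,B,q'$.

It remains to delete $A$ and $B$. Let $H$ be the affine map with $H(p')=L(p')$ and $H(q')=R(q')$. In this paragraph and the next, $\sigma,p,q$ refer to the path before Step 3. Put $\lambda=(A-p)/D=(A-p')/(q'-p')$. Then
$$H(A)-\big((1-\lambda)L(p)+\lambda R(q)\big)=\lambda(1-\lambda)(1-\rho)D\,(\dot L-\dot R).$$
The right side has norm less than $\eta$. By validity of the anchors, the bracketed point is within $\eta$ of $\sigma(A)$. Thus $\|H(A)-\sigma(A)\|\le2\eta$.

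By (2), the affine map $H-\sigma$ on $[p',q']$ has norm at most $4S$ at both ends. Since $q'-p'=K^2w/2$, it varies by at most $16S/K^2\le\eta$ on $[A,B]$. Deleting $A$ and $B$ therefore changes the path by at most $3\eta$. The remaining breakpoints $p',q'$ satisfy (3) with $\omega=w$.

The total cost is at most $(8+10+11)\eta=29\eta$. ∎

### 4.4 The procedure

The procedure maintains anchors and marks gaps as *open* or *closed*. The analysis also maintains a path $\sigma$ with at most $\ell$ breakpoints, initially $\sigma^*$. The procedure does not know this path.

The invariant after $j$ rounds is that the anchors are valid and lie in distinct pieces, and that $\sigma$ $(\delta+e_j)$-fits every alive $(\tau,\delta)$, where $e_j=(1+30j)\eta$. The breakpoints of a closed gap, and their values, never change again.

**Initialization.** The endpoints of $\sigma^*$ are within $2$ of those of $c$. Guess them to accuracy $\eta$ from nets. Use the two resulting constant maps as anchors at times $-8S$ and $\Lambda+1+9S$. Lemma 8 and the bound $\Lambda^*\le\Lambda+1+S$ from its proof give the invariant.

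**Processing a gap.** Take an open gap, bounded by $(x,L)$ and $(y,R)$. Guess whether it has exactly one breakpoint.

If so, choose $t\in[x+1,y-1]$ minimizing $\|L(t)-R(t)\|$, record the vertex $L(t)$, and close the gap. We call such a gap *simple*.

Otherwise perform a *round*. Suppose $j$ rounds have been completed, and put $e=e_j+\eta$. Define:

- $f(\tau,\delta)$ as the largest $a\in[x,y]$ such that $L$ $(\delta+e)$-fits $\tau$ on $[x,a]$, or $x$ if there is none;
- $g(\tau,\delta)$ as the smallest $b\in[x,y]$ such that $R$ $(\delta+e)$-fits $\tau$ on $[b,y]$, or $y$ if there is none.

Ask the query $f$, and let $a_0$ be the value of $f$ on the answer. Then ask the query $-g$, and let $b$ be the value of $g$ on the answer.

Every alive constraint has $f\ge p-S$. Indeed, its fit with $\sigma$ maps $[x,p-S]$ into the piece of $x$, where $\|\sigma-L\|\le\eta$. Likewise $g\le q+S$. Since the answers are alive, $a_0\ge p-S$ and $b\le q+S$.

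The survivors have $f\ge a_0$ and $g\le b$, and they include the second answer. So Lemma 11 applies to them. Replace $\sigma$ by the resulting path, whose excess error is $e+29\eta=e_{j+1}$.

The procedure computes $A$, $w$ and $\theta$, and guesses which $\omega$ satisfies (3). Let $W=[A-2K^2\omega,A+2K^2\omega]$.

*Case $\omega\le2K^2$.* By (2) and (3), every vertex of the gap is within $4K^4+2S$ of $c(A)$. Guess the number of these vertices, and guess each one from an $\eta$-net of this ball. Record them in order and close the gap.

*Case $\omega>2K^2$.* Now $q-p\ge\omega/2$. Put $h=\omega/(8\ell)\ge8S$. Some piece inside $[p,q]$ has length at least $4h$. Lay a grid of spacing $h$ on $W$, which has length $32\ell K^2h$. That piece contains three consecutive grid points $x'-h,x',x'+h$.

Guess $x'$. Guess $\sigma(x')$ and $\sigma(x'+h)$ to accuracy $\eta/(100\ell K^2)$, using nets of the balls of radius $2S$ about $c(x')$ and $c(x'+h)$. Let $L'$ be the affine map taking the guessed values. On the whole piece,
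$$\|L'-\sigma\|\le(1+64\ell K^2)\,\frac{\eta}{100\ell K^2}\le\eta.$$
Thus $(x',L')$ is a valid anchor. Add it, splitting the gap into two open gaps.

**Output.** When all gaps are closed, output the recorded vertices in order. With correct guesses, at most $\ell-1$ anchors are added and at most $\ell$ gaps are closed. So there are fewer than $2\ell$ rounds, and at most $\ell$ vertices are recorded. Abort any run that exceeds these bounds or places a new anchor outside $[x+8S,y-8S]$.

**Error.** Regard the output as a path $\hat\sigma$. Give the vertex of a simple gap its chosen time $t$, and give every other vertex the time of the corresponding breakpoint of $\sigma$.

In a simple gap with breakpoint $p$, we have $\|L-R\|\le2\eta$ at $p$, and hence at $t$. By convexity, this holds everywhere between $p$ and $t$.

Consider the piece of $\hat\sigma$ containing the time of an anchor $(x,L)$. Checking its endpoints gives $\|\hat\sigma-L\|\le2\eta$ on it. Also $\|\sigma-L\|\le3\eta$ on it, because any part outside the piece of $x$ in $\sigma$ lies between $p$ and $t$ in an adjacent simple gap. On all other pieces, $\|\hat\sigma-\sigma\|\le\eta$.

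Thus $\|\hat\sigma-\sigma\|\le5\eta$ everywhere, and every survivor satisfies
$$d_F(\hat\sigma,\tau)\le\delta+(60\ell+6)\eta\le\delta+\gamma.$$

**Complexity.** A run makes $O(\ell)$ guesses, each from $K^{O(d)}$ options, and $K=(\ell/\gamma)^{O(1)}$.

To evaluate $f$, first parametrize $\tau$ as in Section 4.1. Over each piece of $\tau$ within $[x,y]$, the set
$$\{(t,s):|s-t|\le S,\ \|L(s)-\tau(t)\|\le\delta+e\}$$
is compact and convex. It is defined by one quadratic inequality and a constant number of linear ones. Sweep from $t=x$, keeping the lowest reachable point $(t_0,s_0)$ at each piece boundary. By convexity, a point of the next set with $t>t_0$ is reachable exactly when $s\ge s_0$. Each piece, including the last one reached, takes $O(d)$ operations. The function $g$ is symmetric.

This proves Proposition 7. ∎

## 5. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** Let $\delta_1$ be the smallest bound, and scale so that $\delta_1=\varepsilon/28$. Compute $c$ from $\tau_1$ by Lemma 5. Let
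$$P=\{(\tau_i,\delta_i):\delta_i\le3\delta_1/\varepsilon\}.$$
If a solution $\sigma^*$ exists, every member of $P$ satisfies $d_F(\tau_i,c)\le\delta_i+25\delta_1\le1$. Test whether $d_F(\tau_i,c)\le1$ for all members, and report that there is no solution if this fails.

Run Proposition 7 with $\gamma=\varepsilon\delta_1$, trying all guesses. Answer each query with a member of $P$ that minimizes it, so that no constraint dies. There are at most $\Gamma$ runs. If $\sigma^*$ exists, one of them outputs $\sigma$ with $d_F(\sigma,\tau_i)\le\delta_i+\varepsilon\delta_1$ on $P$. For the curves outside $P$,
$$d_F(\sigma,\tau_i)\le d_F(\sigma,\tau_1)+d_F(\tau_1,\sigma^*)+\delta_i\le3\delta_1+\delta_i\le(1+\varepsilon)\delta_i.$$

Check every output against all the bounds $(1+\varepsilon)\delta_i$ using (F1). Return one that passes, or report that there is no solution. The total time is $(\ell/\varepsilon)^{O(d\ell)}nm$. ∎

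**Proof of Corollary 4.** For (a), compute $c$ from $\tau_1$ by Lemma 5. Then $r=\max_id_F(c,\tau_i)$ lies between the optimum and $26$ times the optimum. If $r=0$, return $c$. Otherwise apply Theorem 1 at $O(1/\varepsilon)$ geometrically spaced radii in $[r/26,r]$, and rescale $\varepsilon$.

Part (b) is the same with Theorem 2, keeping only outputs with at most $\ell$ vertices.

For (c), we use the greedy partition of [CH23] with $\ell=\lceil1/\alpha\rceil+1$. Start at $i=1$. By doubling and bisection, find $j\ge i$ such that Theorem 1 returns a curve for $\tau[i,j]$, and either $j=m$ or it reports no solution for $\tau[i,j+1]$. This search does not need the answers to be monotone. Continue from $j+1$. For the final block, use the smallest vertex budget $\ell'\in[2,\ell]$ that succeeds. Concatenating the curves gives error at most $(1+\varepsilon)\delta$.

With $N$ nonfinal blocks, the output has at most $N\ell+\ell'$ vertices. An optimal curve has at least $\ell-1$ parameters in $(i,j+1)$ for each nonfinal block. It has at least $\ell'-2$ in the interior of the final block. These intervals are disjoint and exclude both endpoints, so $\kappa\ge N(\ell-1)+\ell'$. The size ratio is therefore at most $\ell/(\ell-1)\le1+\alpha$.

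Each block needs $O(\ell+\log m)$ calls on subcurves of size proportional to its own. This gives the time bound. ∎

## 6. Proof of Theorem 3

Assume that $1/\varepsilon$ is an integer, at least $10$. We prove the ratio $1+O(\varepsilon)$; rescaling $\varepsilon$ then gives the theorem.

**Lemma 12.** Let $X\subseteq T$ be an unknown nonempty set, and let $|\sigma^*|\le\ell$. Suppose we can sample from a distribution on $T$ that gives each member of $X$ probability at least $1/(\beta|X|)$. With at most $4\ell+2$ samples and $(\ell/\varepsilon)^{O(d\ell)}m\log m$ time, we can output a curve $\sigma$ with $|\sigma|\le\ell$ such that
$$\operatorname{cost}(X,\sigma)\le(1+700\varepsilon)\operatorname{cost}(X,\sigma^*)$$
with probability at least $\beta^{-4\ell-2}(\varepsilon/\ell)^{O(d\ell)}$.

*Proof.* The algorithm is as follows.

1. Sample $\tau'$ and compute $c$ from it by Lemma 5.
2. Sample $\tau''$ and put $\rho=d_F(\tau'',c)$.
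3. With probability $1/2$, or if $\rho=0$, output $c$.
4. Otherwise take $5\rho$ as the unit of length, and run Proposition 7 with $\gamma=\varepsilon^2$. Make all guesses uniformly at random. Answer each query with a fresh sample, paired with a uniformly random bound in $\{0,\gamma,2\gamma,\dots,1\}$. If an answer is not a constraint or the run aborts, output $c$.

Put $N=|X|$ and $\Delta=\operatorname{cost}(X,\sigma^*)/N$. At least half of $X$ is within $2\Delta$ of $\sigma^*$. So with probability at least $1/(2\beta)$, the sample $\tau'$ is such a curve. In that case
$$z:=d_F(c,\sigma^*)\le50\Delta,\qquad\operatorname{cost}(X,c)\le51\Delta N.$$

Order $X$ by decreasing distance from $c$. At least $\varepsilon N$ ranks lie between $\lceil\varepsilon N\rceil$ and $\lfloor2\varepsilon N\rfloor+1$, inclusive. So with probability at least $\varepsilon/\beta$, the sample $\tau''$ has such a rank. Then $\rho\le51\Delta/\varepsilon$, and the set
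$$X'=\{\tau\in X:d_F(\tau,c)\le\rho\}$$
has at least $(1-2\varepsilon)N$ members. Condition on both events.

*Case $z\ge4\rho$.* Replacing $\sigma^*$ by $c$ saves at least $z-2\rho\ge z/2$ on each member of $X'$. It loses at most $z$ on each other member of $X$. Since $(1-2\varepsilon)/2\ge2\varepsilon$, we get $\operatorname{cost}(X,c)\le\operatorname{cost}(X,\sigma^*)$. Step 3 therefore succeeds with probability at least $1/2$.

*Case $z<4\rho$.* Every member of $X'$ is within $5\rho$ of both $\sigma^*$ and $c$. In the new unit, pair each $\tau\in X'$ with $d_F(\tau,\sigma^*)$ rounded up to a multiple of $\gamma$. This gives a set $P$ of constraints satisfied by $\sigma^*$.

Call an answer *good* if it is among the $\lceil\varepsilon N/(4\ell)\rceil$ alive constraints with the smallest query values, breaking ties arbitrarily. A good answer kills fewer than $\varepsilon N/(4\ell)$ constraints. So while all answers are good, at least $(1-3\varepsilon)N$ constraints stay alive. Given the past, each answer is good with probability at least
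$$\frac{\varepsilon}{4\ell\beta(1+\varepsilon^{-2})}.$$
The guesses contribute a factor of at least $1/\Gamma$. Thus, with the claimed total probability, all answers are good and all guesses are correct.

In the original units, each survivor then satisfies
$$d_F(\sigma,\tau)\le d_F(\sigma^*,\tau)+10\gamma\rho\le d_F(\sigma^*,\tau)+510\varepsilon\Delta.$$
Since $3\varepsilon<1/2$, some survivor is within $2\Delta$ of $\sigma^*$. Hence $d_F(\sigma,\sigma^*)\le4\Delta+510\varepsilon\Delta\le55\Delta$. The at most $3\varepsilon N$ other curves therefore each lose at most $55\Delta$. The total loss is at most $675\varepsilon\Delta N$. ∎

**The clustering algorithm.** One *trial* starts with $C=\emptyset$ and adds $k$ curves, each produced by Lemma 12. The first call samples uniformly from $T$. Later calls sample $\tau$ with probability $d_F(\tau,C)/\operatorname{cost}(T,C)$, where $d_F(\tau,C)$ is the distance to the nearest member of $C$. The trial stops early if the cost is zero.

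Let $\sigma_1^*,\dots,\sigma_k^*$ be optimal centers, with clusters $T_1,\dots,T_k$ and total cost $\mathrm{OPT}$. Put $\varepsilon'=700\varepsilon$. Call $T_j$ *settled* if
$$\operatorname{cost}(T_j,C)\le(1+\varepsilon')\operatorname{cost}(T_j,\sigma_j^*).$$
A settled cluster stays settled. In the first call, Lemma 12 applies to a largest cluster with $\beta=k$, and success settles that cluster.

Consider a later call. If $\operatorname{cost}(T,C)\le\frac{1+\varepsilon'}{1-\varepsilon}\mathrm{OPT}$, the trial has already succeeded. Otherwise, summing over the clusters shows that some $j$ satisfies
$$\operatorname{cost}(T_j,C)-(1+\varepsilon')\operatorname{cost}(T_j,\sigma_j^*)>\frac\varepsilon k\operatorname{cost}(T,C).\tag{5}$$
This cluster is unsettled. Put
$$X=\{\tau\in T_j:d_F(\tau,C)>d_F(\tau,\sigma_j^*)\},\qquad z=d_F(\sigma_j^*,C).$$

For every $\tau$, we have $d_F(\tau,C)-d_F(\tau,\sigma_j^*)\le z$. So (5) gives $|X|z>\frac\varepsilon k\operatorname{cost}(T,C)$. For $\tau\in X$, the triangle inequality gives $z\le2d_F(\tau,C)$. Each member of $X$ is therefore sampled with probability at least $\varepsilon/(2k|X|)$.

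Thus Lemma 12 applies to $X$ and $\sigma_j^*$ with $\beta=2k/\varepsilon$. Success settles $T_j$, because $C$ already serves $T_j\setminus X$ at least as well as $\sigma_j^*$ does.

It follows that one trial has cost $(1+O(\varepsilon))\mathrm{OPT}$ with probability at least
$$p_0=k^{-O(k\ell)}(\varepsilon/\ell)^{O(dk\ell)}.$$
By (F1) and Lemma 12, a trial takes $k(\ell/\varepsilon)^{O(d\ell)}nm\log m$ time, including the evaluation of its cost. Run $\lceil p_0^{-1}\ln(2/\xi)\rceil$ independent trials and return the cheapest result. This proves Theorem 3. ∎
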